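\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lm}[defin]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\title[Multiplicity one and Kirillov's conjecture]{Multiplicity one and Kirillov's conjecture for the quantum group $GL_q(n,\CC)$}
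\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42, 46L67, 22E46, 57K31}
\keywords{Complex quantum groups, restriction, parabolic subgroups, multiplicity one, skein algebras}

\begin{document}

\begin{abstract}
For $0<q<1$ and $n\geq 2$, we prove that every irreducible unitary representation of the complex quantum group $GL_q(n,\CC)$, or of $SL_q(n,\CC)$, remains irreducible on the parabolic quantum subgroup of type $(1,n-1)$. This is the quantum form of Kirillov's conjecture. We deduce it from a multiplicity one theorem: the tensor product of the quantum Weil module with any two irreducible admissible modules carries at most one invariant linear form, up to a scalar. In the proof, tangles on a torus with two marked points take the place of invariant distributions. In the last part we also obtain the uniqueness of invariant trilinear forms for the quantum Lorentz group.
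\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group $GL(n)$ over a local field $\mathbb F$ of characteristic zero and $P$ the stabilizer of a line. Kirillov conjectured that every irreducible unitary representation of $G$ remains irreducible on $P$. This was proved by Bernstein \cite{Ber} for $p$-adic fields, by Sahi \cite{Sahi} for $\CC$ and by Baruch \cite{Bar} for $\RR$. It is now understood as a consequence of the multiplicity one theorems \cite{AGRS,Sun,SZ}. One of these says that, for irreducible admissible representations $\pi_1,\pi_2$ and the Weil representation on the Schwartz space $\mathcal S(\mathbb F^n)$, the invariant forms on $\mathcal S(\mathbb F^n)\otimes\pi_1\otimes\pi_2$ span at most a line.

The complex quantum group $G_q=GL_q(n,\CC)$ is the Drinfeld double of $U_q(n)$, in the sense of Podle\'s and Woronowicz \cite{PW}. Induction is well understood for such quantum groups. The irreducible admissible modules are classified by means of the principal series \cite{VY}, Arano \cite{Ar2} determined the unitary dual of $SL_q(n,\CC)$, and Rivet \cite{Riv} identified parabolic induction with Rieffel induction from a closed quantum subgroup. Much less is known about restriction and tensor products. The closest result we know of is the decomposition of the tensor product of two unitary principal series of $SL_q(2,\CC)$ by Buffenoir and Roche \cite{BR}.

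In this paper we prove both classical statements for $G_q$, in every rank. Theorem \ref{thm:main} says that
\[
\dim\Hom_{G_q}(\sW\otimes M_1,M_2)\leq 1
\]
for all irreducible admissible $G_q$-modules $M_1,M_2$, where $\sW$ is the quantum Weil module. Theorem \ref{thm:kirillov} says that every irreducible unitary representation of $G_q$ is irreducible on the parabolic subgroup $P_q$ of type $(1,n-1)$. The first theorem concerns all algebraic morphisms, with no continuity assumption. For classical groups this is a stronger kind of statement than those of \cite{SZ}; see \cite{Jan} for recent results on cohomologically induced modules.

The classical proofs of multiplicity one localize invariant distributions along conjugacy classes, and this has no evident meaning for $G_q$. We keep only the Gelfand--Kazhdan principle \cite{GK}, according to which multiplicity one follows when a suitable involution acts trivially. A morphism $\sW\otimes M_1\to M_2$ allows us to evaluate tangles on an annulus with a marked point. Two morphisms therefore give a linear form on a skein algebra of the torus with two marked points, and the elliptic involution of the torus exchanges their roles. The heart of the paper is to show that this involution, combined with the reversal of all strands, is the identity of the skein algebra.

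Several tools come from earlier work. The description of modules over a Drinfeld double by annular diagrams is standard \cite{GJ,NY}. Marked points of a similar kind occur in \cite{BBJ}. For the unmarked torus, the triviality of the involution is implicit in Morton and Samuelson \cite{MS}. Our treatment of arcs uses relations of the type found in Ng's cord algebra \cite{Ng}. The passage from invariant pairings to Kirillov's conjecture follows Bernstein \cite{Ber}.

Throughout, $0<q<1$ and $n\geq2$, and $\NN$ contains $0$. We only treat type $A$, and we do not determine the pairs $M_1,M_2$ for which the multiplicity is nonzero.

\section{Complex quantum groups}\label{sec:prelim}

We collect the facts that we need, referring to \cite{KS,VY} for details. We set
\[
z=q-q^{-1},\qquad [a]=\frac{q^a-q^{-a}}{z},\qquad \{a\}=\frac{q^{2a}-1}{q^2-1}=q^{a-1}[a].
\]

\paragraph{\textbf{The compact quantum group.}}
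Let $K_q=U_q(n)$. The Hopf $*$-algebra $\sA(K_q)$ is generated by the entries $u_{ij}$ of a unitary matrix and by the inverse of the quantum determinant $\det$, which is central and group-like. The finite dimensional left $\sA(K_q)$-comodules form a semisimple ribbon category $\sC$, with braiding $\sigma$. The vector comodule $V=\CC^n$ is given by $e_i\mapsto\sum_j u_{ij}\otimes e_j$, and $T=\sigma_{V,V}$ is
\begin{equation}\label{eq:T}
T(e_i\otimes e_j)=
\begin{cases}
q\,e_i\otimes e_i & i=j,\\
e_j\otimes e_i+z\,e_i\otimes e_j & i<j,\\
e_j\otimes e_i & i>j.
\end{cases}
\end{equation}
Ribbon graphs coloured by $\sC$ define morphisms which depend only on their isotopy class \cite{RT}. Framed oriented tangles coloured by $V$ satisfy the \emph{HOMFLY relations}: a positive crossing minus a negative crossing equals $z$ times the oriented smoothing, a positive curl equals $q^n$, and a trivial circle equals $[n]$. By quantum Schur--Weyl duality \cite{Jim}, tangles span all morphisms between tensor products of copies of $V$ and $V^*$. Every simple object is a summand of such a product.

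The Hecke algebra $H_k$ is spanned by the braids on $k$ strands, with generators $T_i$ satisfying $T_i-T_i^{-1}=z$. It is semisimple, and each irreducible representation has a basis in which all $T_i$ are symmetric matrices \cite{Wen}. We write $\bs_k$ and $\ba_k$ for the idempotents of the characters $T_i\mapsto q$ and $T_i\mapsto -q^{-1}$. The decomposition of the symmetric group into cosets gives the usual recursions
\begin{align}
\{a+1\}\bs_{a+1}&=1\otimes\bs_a+q\{a\}(1\otimes\bs_a)T_1(1\otimes\bs_a),\label{eq:sym}\\
\ba_j&=\alpha_j^\pm\,\ba_{j-1}+\beta_j\,\ba_{j-1}T_{j-1}^{\pm1}\ba_{j-1}\qquad(j\geq2),\label{eq:antisym}
\end{align}
with scalars $\alpha_j^\pm$ and $\beta_j\neq0$.

For a partition $\lambda$, let $V_\lambda$ be the corresponding comodule and $c(\lambda)$ the sum of the contents of its boxes. The double braiding acts on a summand $V_\lambda$ of $V_{\lambda'}\otimes V_{\lambda''}$ by $q^{2(c(\lambda)-c(\lambda')-c(\lambda''))}$. The quantum dimension $\dim_qV_\lambda$ is the product over the boxes of $[n+\text{content}]/[\text{hook length}]$.

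\medskip
\paragraph{\textbf{Modules over the double.}}
Let $G_q=K_q\bowtie\widehat{K}_q$. The essential modules over its convolution algebra $\sD(G_q)$ are the Yetter--Drinfeld modules, which we take as a definition.

\begin{defin}
A $G_q$-module is a left module and left comodule $M$ over $\sA(K_q)$ such that the coaction sends $f\cdot m$ to $f_{(1)}m_{(-1)}S(f_{(3)})\otimes f_{(2)}\cdot m_{(0)}$. It is admissible if every simple comodule has finite multiplicity in $M$.
\end{defin}

Equivalently, $M$ is a comodule with a half-braiding, that is, with colinear isomorphisms $c_U:U\otimes M\to M\otimes U$ which are natural and multiplicative in $U\in\sC$. They are given by $c_U(v\otimes m)=v_{(-1)}\cdot m\otimes v_{(0)}$. In particular each $Y\in\sC$ defines two $G_q$-modules $Y^+$ and $Y^-$, with half-braidings $\sigma_{U,Y}$ and $\sigma_{Y,U}^{-1}$.

Tensor products carry the diagonal action and coaction. If $M$ is admissible, its contragredient $\widetilde M$ consists of the linear forms supported on finitely many isotypic components, with $(f\cdot\phi)(m)=\phi(S(f)\cdot m)$. It is admissible, it is irreducible if $M$ is, and
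\begin{equation}\label{eq:dual}
\Hom_{G_q}(N\otimes M,\CC)=\Hom_{G_q}(N,\widetilde M).
\end{equation}
A \emph{twist} of $M$ is its tensor product with a character of $G_q$, that is, with a line on which the coaction is a power of $\det$ and $u_{ij}$ acts by $\zeta\delta_{ij}$ for some $\zeta\in\CC^\times$.

A unitary representation of $G_q$ is a Hilbert space with a unitary representation of $K_q$ and a $*$-representation of $\sA(K_q)$ which make the $K_q$-finite vectors a $G_q$-module.

\begin{rmk}\label{rmk:SL}
The central circle of $K_q$ grades any $G_q$-module by submodules, and $\det$ acts by an automorphism. An irreducible admissible module, or an irreducible unitary representation, therefore has a single degree, and $\det$ acts on it by a scalar. After a twist this scalar is $1$, and forgetting the degree gives an irreducible representation of $SL_q(n,\CC)$, the double of $SU_q(n)$. Conversely, every irreducible admissible or unitary representation of $SL_q(n,\CC)$ arises in this way. Its central character prescribes the degree modulo $n$, and any such degree may be chosen.
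\end{rmk}

By this remark, the following result of Arano \cite[Section 3]{Ar1}, proved for semisimple quantum groups, applies to $G_q$.

\begin{thm}\label{thm:adm}
The $K_q$-finite vectors of an irreducible unitary representation of $G_q$ form an irreducible admissible module.
\end{thm}

\section{The Weil module $\sW$}

Let $F_a=\bs_aV^{\otimes a}$, with $F_a=0$ for $a<0$, and $F=\bigoplus_aF_a$. We define colinear maps
\[
x=\bs_{a+1}:V\otimes F_a\to F_{a+1},\qquad
d=\{a\}\cdot(\text{inclusion}):F_a\to V\otimes F_{a-1},
\]
and we let $t$ act on $F_a$ by $q^{2a}$. We also set
\[
\omega=(1\otimes x)(T\otimes1)(1\otimes d),\qquad
\mu_k=\sigma_{F,V^{\otimes k}}\,\sigma_{V^{\otimes k},F},\qquad\mu=\mu_1 .
\]

\begin{prop}\label{prop:rel}
The following identities hold, where the last tensor factor of each domain is $F_a$ and $t=q^{2a}$:
\begin{gather}
dx=1+q\omega,\qquad xd=\frac{t-1}{q^2-1},\tag{R1}\label{R1}\\
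x(1\otimes x)(T\otimes1)=q\,x(1\otimes x),\qquad
(T\otimes1)(1\otimes d)d=q\,(1\otimes d)d,\tag{R2}\label{R2}\\
x\mu=xt,\qquad \mu d=q^{-2}dt,\tag{R3}\label{R3}\\
q^{2k}\mu_k\ba_k=\ba_k+(q^{2k}-1)\,\ba_k(1^{\otimes(k-1)}\otimes dx)\ba_k\qquad(k\geq1).\tag{R4}\label{R4}
\end{gather}
\end{prop}

\begin{proof}
Identities \eqref{R1} and \eqref{R2} follow from the definitions and from \eqref{eq:sym}. Let $\Lambda^k=\ba_kV^{\otimes k}$. It vanishes for $k>n$, so we assume $k\leq n$. By Pieri's rule $\Lambda^k\otimes F_a$ is the sum of $V_{(a+1,1^{k-1})}$ and, if $a\geq1$ and $k<n$, of $V_{(a,1^k)}$. The map $\mu_k$ acts on these summands by $q^{2a}$ and $q^{-2k}$. For $k=1$ this gives \eqref{R3}.

The operator $\ba_k(1^{\otimes(k-1)}\otimes\bs_{a+1})$ vanishes on the second summand, which does not occur in $\Lambda^{k-1}\otimes F_{a+1}$. The two idempotents share exactly one strand, so its quantum trace is $\dim_q\Lambda^k\dim_qF_{a+1}/[n]$. Its value on the first summand is therefore
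\[
\frac{\dim_q\Lambda^k\,\dim_qF_{a+1}}{[n]\dim_qV_{(a+1,1^{k-1})}}=\frac{[a+k]}{[k][a+1]}.
\]
Since $dx=q^a[a+1]\bs_{a+1}$, identity \eqref{R4} reads $q^{2k+2a}=1+q^{k+a}z[a+k]$ on the first summand and $1=1$ on the second.
\end{proof}

We write $x_i=x(e_i\otimes\,\cdot\,)$ and $d=\sum_ie_i\otimes\partial_i$.

\begin{defin}
The Weil module $\sW$ is the subalgebra of $\End(F)$ generated by the $x_i$, the $\partial_i$ and $t^{\pm1}$. Its part of degree $k$ is denoted $\sW_k$.
\end{defin}

This is a localization of the quantum Weyl algebra of \cite{PuW}. Classically, the Weyl algebra is, up to a twist, the Harish-Chandra module of the representation of $GL(n,\CC)$ on $\mathcal S(\CC^n)$. By \eqref{R1}, $\sW_k$ is spanned by the monomials
\begin{equation}\label{eq:monomials}
x_{i_1}\cdots x_{i_{r+k}}\,\partial_{j_1}\cdots\partial_{j_r}\,t^m,\qquad r\geq\max(0,-k),\quad m\in\ZZ .
\end{equation}
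For a tensor product $U$ of copies of $V$ and $V^*$, let $\nu_U:U\to\sW$ be the map which replaces $e_i$ by $x_i$ and $e_i^*$ by $\partial_i$, and multiplies. The images of the maps $\nu_U(\,\cdot\,)t^m$ span $\sW$.

\begin{prop}\label{prop:weil}
There is a unique $G_q$-module structure on $\sW$ for which all the projections
\[
\sW\to\Hom(F_a,F_b)=F_b^-\otimes(F_a^+)^*
\]
are morphisms. The maps $\nu_U$ are colinear, $w\mapsto wt$ is an automorphism, and $\det\cdot\, w=q^{-k}wt^{-1}$ for $w\in\sW_k$.
\end{prop}

\begin{proof}
The projections separate points. Their compositions with $\nu_U(\,\cdot\,)t^m$ are colinear because $x$, $d$ and $t$ are. This defines the coaction, and it remains to see that $\sW$ is stable under the componentwise action of $\sA(K_q)$.

The half-braiding of $V$ with $Y=F_b^-\otimes(F_a^+)^*$ is
\[
(1\otimes\sigma_{V,F_a^*})(\sigma_{F_b,V}^{-1}\otimes1)=\sigma_{V,Y}\,(\mu^{-1}\otimes1).
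\]
By \eqref{R4} we have $\mu\in\End(V)\otimes\sW$. The same holds for $\mu^{-1}$, since $(\mu-q^{-2})(\mu-t)=0$. As $\sigma$ is natural, $\sW$ is stable under the $u_{ij}$. Finally $\det$ acts on $V^\pm$ by $q^{\pm1}$, hence on $Y$ by $q^{-a-b}$. This gives the formula for $\det$ and the stability under its inverse. The map $w\mapsto wt$ is a scalar on each component.
\end{proof}

\section{Link with skein theory}

A tangle on an oriented surface $\Sigma$ will mean a framed oriented tangle in $\Sigma\times[0,1]$. We call the second coordinate the height, and we draw tangles as seen from above.

\medskip
\paragraph{\textbf{The annular category.}}
An object $X$ of the category $\sT$ is a finite set of signed points of $\RR/\ZZ$, different from $0$. It determines a tensor product $V_X$ of copies of $V$ and $V^*$. A morphism from $X$ to $Y$ is a linear combination of tangles on an annulus, with inner boundary $X$ and outer boundary $Y$, modulo isotopy and the HOMFLY relations.

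A $G_q$-module $M$ defines a linear functor on $\sT$, with
\[
M(X)=\Hom_{K_q}(V_X,M).
\]
To let a tangle $A$ act on $\phi\in M(X)$, draw $\phi$ as a box whose output, labelled $M$, goes to the top of the page. Draw $A$ around the box and bring its outer endpoints to the bottom of the page. Read the self-crossings of $A$ with $\sigma$, and its crossings with the strand $M$ with the half-braiding. The result is $M(A)\phi$. The axioms of a half-braiding say that any part of $A$ can slide across the strand $M$, so this is well defined.

\begin{lm}\label{lm:burnside}
If $M$ is irreducible and admissible, then the map $\Hom_\sT(X,Y)\to\Hom(M(X),M(Y))$ is surjective for all $X,Y$.
\end{lm}

\begin{proof}
Let $0\neq\phi\in M(X)$ and let $U$ be a tensor product of copies of $V$ and $V^*$. Drawing nested arcs labelled by $U$ above the box $\phi$, we obtain a colinear map $\phi_U:U\otimes V_X\otimes U^*\to M$. Its image is spanned by the vectors $f\cdot\phi(v)$, with $f$ a coefficient of $U$. The sum of these images is a nonzero submodule, so it is $M$. By semisimplicity, any $\psi\in M(Y)$ is then a finite sum $\sum\phi_Ug_U$ with $g_U$ a morphism of $\sC$. Each $g_U$ is a combination of tangles, so $\psi=M(A)\phi$ for some morphism $A$ of $\sT$. Burnside's theorem now gives the lemma for $X=Y$. The general case follows by composition.
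\end{proof}

\paragraph{\textbf{Poles.}}
Let $p$ be a point of a surface and $v$ a tangent direction at $p$. We call the segment $\{p\}\times[0,1]$ a \emph{pole}. Tangles may meet the pole only at endpoints, which we call \emph{ends}. The ends have distinct heights, and arrive horizontally from the direction $v$ with vertical framing. Isotopies preserve these conditions. An end is a \emph{sink} if its strand is oriented towards the pole, and a \emph{source} otherwise.

Each term in Proposition \ref{prop:rel} is a combination of diagrams with one strand labelled $F$. We tilt this strand towards the reader and regard it as a piece of the pole, so that $x$ becomes a sink and $d$ a source. The four endomorphisms of $V\otimes F$ that occur take the following form:
\begin{center}
\begin{tabular}{cl}
$1$ & a strand passing on the left of $p$,\\
$\mu$ & a strand passing on the right of $p$,\\
$dx$ & a strand cut at the pole, with the source above the sink,\\
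$\omega$ & a strand cut at the pole, with the source below the sink.
\end{tabular}
\end{center}
Likewise $\mu_k$ becomes a band of $k$ parallel strands passing on the right.

\begin{defin}
The pole relations are the relations between $\CC[t^{\pm1}]$-linear combinations of tangles obtained by applying \eqref{R1}--\eqref{R4} near a piece of the pole. Here $t$ is replaced by $q^{2j}t$, where $j$ is the number of sinks minus the number of sources below that piece.
\end{defin}

\begin{prop}\label{prop:pants}
Let $M_1,M_2$ be irreducible admissible $G_q$-modules. There is a number $t_0\in\CC^\times$ with the following property. To each $\ell\in\Hom_{G_q}(\sW\otimes M_1,M_2)$ and each tangle $D$ from $X$ to $Y$ on an annulus with one pole, one can attach a map $\ell(D):M_1(X)\to M_2(Y)$, linear in $\ell$, such that
\begin{enumerate}
\item $\ell(ADB)=M_2(A)\ell(D)M_1(B)$ for morphisms $A,B$ of $\sT$;
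\item $\ell(D)$ is invariant under isotopy, and satisfies the HOMFLY relations and the pole relations with $t=t_0$;
\item if $\ell\neq0$, the maps $\ell(D)$ span $\Hom(M_1(X),M_2(Y))$ for all $X,Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_i$ be the degree of $M_i$ and $\zeta_i$ the scalar by which $\det$ acts on it. Then $\ell$ is supported on $\sW_k\otimes M_1$ with $k=k_2-k_1$, and Proposition \ref{prop:weil} gives
\begin{equation}\label{eq:t0}
\ell(wt\otimes m)=t_0\,\ell(w\otimes m),\qquad t_0=q^{-k}\zeta_1\zeta_2^{-1}.
\end{equation}

Spread the ends of $D$ from left to right in order of decreasing height. They spell a tensor product $U$, with $V$ for a sink and $V^*$ for a source. Draw the annulus in the plane with the pole on the left of the inner circle. Replace the pole by the box $\nu_U$, and fill the inner circle with a box $\phi\in M_1(X)$. Their outputs $\sW$ and $M_1$ run to the top of the page, crossing $D$ by their half-braidings, and enter the box $\ell$. This defines $\ell(D)\phi$. Isotopy invariance and the HOMFLY relations hold as before. Since $\ell$ commutes with the half-braidings, strands can slide across it, and (1) follows.

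A pole relation takes place over a small disc around $p$. The part of the picture inside this disc defines a colinear map with values in $\sW$, and we compute its component in $F_b^-\otimes(F_a^+)^*$. The strand $\sW$ then becomes two strands. The input $F_a$ lies under the whole tangle and the output $F_b$ lies over it. They are joined by a strand which runs through the vertices $x$ and $d$ making up $\nu_U$, from the lowest end to the highest. So this component is the value of the ribbon graph obtained by colouring the pole with symmetric powers, starting with $F_a$ at the bottom. By isotopy invariance of ribbon graphs and Proposition \ref{prop:rel}, it satisfies the pole relations with $t=q^{2a}$. (If the piece concerned starts with a negative colour, all terms vanish.) As this is true for all $a\geq 0$, the relations hold in $\sW$, with $t$ acting by right multiplication. With \eqref{eq:t0} we obtain (2).

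If the strands of $D$ run straight down from the two boxes, then $\ell(D)\phi=\ell\circ(\nu_U\otimes\phi)$. By \eqref{eq:t0}, these maps all vanish only if $\ell=0$. Thus (3) follows from (1) and Lemma \ref{lm:burnside}.
\end{proof}

\section{The elliptic involution}

Let $\Sigma=\RR^2/\ZZ^2$. We fix $p=(p',p'')$ with $0<p''<\frac12$ and with $1,p',p''$ linearly independent over $\mathbb Q$. We place poles at $p$ and $-p$, with opposite tangent directions. For a tangle $D$, let $D^\tau$ be obtained by applying the map $y\mapsto-y$ of $\Sigma$, keeping the heights, and reversing all strands. This operation preserves the HOMFLY relations.

\begin{defin}
We denote by $\sS$ the $\CC[t^{\pm1}]$-module spanned by the isotopy classes of tangles on $\Sigma$ with ends on the two poles, modulo the HOMFLY relations, the pole relations at $p$, and the images of the latter under $\tau$.
\end{defin}

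Let $\deg D$ be the number of sinks minus the number of sources at $p$. It is also the number of sources minus the number of sinks at $-p$, so $\deg D^\tau=\deg D$. We write $D'D$ for $D'$ stacked above $D$, put coefficients on the right, and set $tD=q^{2\deg D}Dt$. This product respects the relations at both poles. Thus $\sS$ is an algebra and $\tau$ is an automorphism which fixes $t$.

\begin{prop}\label{prop:tau}
The automorphism $\tau$ of $\sS$ is the identity.
\end{prop}

The proof takes three lemmas. Let $\sS^\tau$ be the fixed subalgebra. By a \emph{unit} we mean an element $ct^j$ with $c\in\CC^\times$. Changes of framing multiply a tangle by a unit, so we may ignore them. At either pole, the relations have the following consequences.

\begin{itemize}
\item[(P1)] Winding an end once around the pole multiplies a tangle by a unit, by \eqref{R3}. Up to units, we may therefore let ends arrive from any direction.
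\item[(P2)] Exchanging the heights of two consecutive ends multiplies a tangle by a unit, modulo tangles with fewer ends. This follows from \eqref{R1} and \eqref{R2}.
\item[(P3)] Suppose that $D'$ is obtained from $D$ by moving a strand across the pole, and $D''$ by cutting that strand at the pole, with the two new ends in either order. Then $D'=Dc+D''c'$ with $c,c'$ units. This follows from \eqref{R4} for $k=1$, and from \eqref{R1}.
\item[(P4)] A small unknotted arc joining two consecutive ends of a pole can be replaced by an element of $\CC[t^{\pm1}]$. For one order of the ends this is the formula for $xd$. For the other, close the strand $V$ on the left in $dx=1+q\omega$.
\end{itemize}

A \emph{geodesic braid} is the closure of an element of $H_k$ in a thin annulus around an oriented closed geodesic of $\Sigma$ which avoids $\pm p$.

\begin{lm}\label{lm:braids}
Every geodesic braid belongs to $\sS^\tau$.
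\end{lm}

\begin{proof}
The closed geodesics with primitive direction $\gamma\in\ZZ^2$ are the fibres of the map $f=\det(\gamma,\cdot\,):\Sigma\to\RR/\ZZ$. The points $\pm f(p)$ separate $0$ from $\frac12$. We can therefore translate the annulus, without meeting a pole, to one around $f^{-1}(0)$ or $f^{-1}(\frac12)$. There $\tau$ sends the closure of $b\in H_k$ to the closure of $b'$, where $b\mapsto b'$ is the anti-automorphism with $T_i'=T_{k-i}$.

This map is word reversal followed by conjugation by the half twist. Word reversal preserves all irreducible characters, since the $T_i$ can be represented by symmetric matrices. As $H_k$ is semisimple, $b-b'$ is a sum of commutators, and its closure is zero.
\end{proof}

A \emph{monotone arc} is a tangle consisting of one arc along which the height is strictly monotone. A homotopy of its projection in $\Sigma\setminus\{\pm p\}$ lifts to an isotopy. By (P1), a monotone arc is thus determined up to a unit by this homotopy class and by whether it ascends or descends.

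Let $\gamma\in\ZZ^2$ be primitive. The closed geodesic through $p$ with direction $\gamma$ avoids $-p$, by the choice of $p$. Let $B_k^+$ be the ascending arc which starts at $p$, follows this geodesic $k$ times, passing on the left of $p$ between consecutive turns, and ends at $p$. Let $B_k^-$ be the corresponding descending arc.

\begin{lm}\label{lm:spirals}
The arcs $B_k^\pm$ belong to $\sS^\tau$ for all $k\geq1$.
\end{lm}

\begin{proof}
We fix the sign and use induction on $k$. For $b\in H_k$, let $E(b)$ be the closure of $b$ along the geodesic, with the first $k-1$ strands passing on the left of $p$ and the last one cut at the pole. We cut as in $\omega$ for the sign $+$, and as in $dx$ for the sign $-$. Then $E(bb')=E(b'b)$ for $b'\in H_{k-1}$.

Close \eqref{R4} along the geodesic, and use \eqref{R1} if the sign is $+$. Since $q^{2k}\neq1$, this expresses $E(\ba_k)$ as a combination of the closures of $\ba_k$ on the left and on the right of $p$. By Lemma \ref{lm:braids}, we get $E(\ba_k)\in\sS^\tau$.

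Let $g_j=T_{k-1}^{\pm1}\cdots T_j^{\pm1}$, with $g_k=1$. The tangle $E(g_1)$ is an arc making $k$ turns. All its crossings involve the last turn, which passes over the others for the sign $+$ and under them for the sign $-$. So $E(g_1)$ is $B_k^\pm$ up to a unit. For $2\leq j\leq k$, the idempotent $\ba_{j-1}\in H_{k-1}$ commutes with $g_j$, and \eqref{eq:antisym} gives
\[
E(g_j\ba_j)=\alpha_j^\pm E(g_j\ba_{j-1})+\beta_jE(g_{j-1}\ba_{j-1}).
\]
In $E(g_j\ba_{j-1})$, the first $j-1$ strands form a geodesic braid whose projection is disjoint from the rest, and the rest is $B^\pm_{k-j+1}$ up to a unit. This term lies in $\sS^\tau$ by induction. Since $\beta_j\neq0$, we may descend from $j=k$ to obtain $E(g_1)\in\sS^\tau$.
\end{proof}

\begin{lm}\label{lm:arcs}
Every monotone arc belongs to $\sS^\tau$.
\end{lm}

\begin{proof}
We lift the projection of the arc to $\RR^2$, where the poles lie over the set $Z=\pm p+\ZZ^2$. A \emph{polygon} is a sequence $y_0,\dots,y_r$ in $Z$ such that consecutive points are distinct and no point of $Z$ lies strictly between them. A path \emph{follows} the polygon if it runs along the edges and goes around each inner vertex on a small circle, with any number of turns. Using a triangulation of the plane with vertex set $Z$, we see that every path is homotopic to one which follows a polygon. Only finitely many lengths of polygons lie below any given bound, so we can use induction on the length. The case $r=0$ is (P4).

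Change the number of turns at an inner vertex $y_i$ by one. We apply (P3), ordering the two new ends so that monotonicity is preserved. The cut tangle is then the product of two monotone arcs, which follow $y_0,\dots,y_i$ and $y_i,\dots,y_r$. It lies in $\sS^\tau$ by induction. It is therefore enough to treat, for each polygon, one choice of turns at the inner vertices.

Suppose that the polygon changes direction at $y_i$. If it turns back, then $y_{i-1}=y_{i+1}$, and for a suitable choice of turns the two edges cancel. Otherwise we let the path pass on the inner side of the corner. Consider the convex hull of the points of $Z\setminus\{y_i\}$ in the triangle $y_{i-1}y_iy_{i+1}$. The two edges can be homotoped to the part of its boundary which faces $y_i$, and this part is strictly shorter. In both cases the induction hypothesis applies.

There remains the case of a straight segment. If its endpoints both lie in $p+\ZZ^2$, we may take the arc to be $B_k^\pm$, and we use Lemma \ref{lm:spirals}. If they both lie in $-p+\ZZ^2$, we apply $\tau$ to reduce to that case.

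Finally, suppose that the endpoints lie in different cosets. By the choice of $p$ the segment has irrational slope. So it has no inner vertex, and its projection to $\Sigma$ is embedded. As its ends lie on different poles, the arc is isotopic to a horizontal one. The midpoint of the segment lies in $\frac12\ZZ^2$, so $y\mapsto-y$ maps this horizontal arc to itself with the opposite orientation. If we bend its two ends symmetrically into the prescribed directions, it is fixed by $\tau$.
\end{proof}

We will also use the theorem of de Graaf and Schrijver \cite{dGS}: a generic closed curve on a surface can be transformed into a curve with the least number of self-crossings in its free homotopy class, by isotopies and Reidemeister moves which never increase the number of crossings.

\begin{proof}[Proof of Proposition \ref{prop:tau}]
We use diagrams in which the ends reach each pole from distinct directions, the order of their heights being recorded. By (P1), such a diagram defines an element of $\sS$ up to a unit.

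We first treat diagrams with at most two ends, by induction on the number $c$ of crossings. By the HOMFLY relations and the induction hypothesis, switching a crossing does not affect membership in $\sS^\tau$. After suitable switches a diagram is the product of its components, so we may assume that it has only one. If this is an arc, we can switch crossings to make it monotone, in a direction compatible with the heights of its ends. Lemma \ref{lm:arcs} then applies.

Now let the diagram be a closed curve. Moving a strand across a pole does not affect membership in $\sS^\tau$, because the cut tangle in (P3) is an arc with $c$ crossings. So we may perform any isotopy of $\Sigma$. We may also perform any Reidemeister move of the underlying curve which does not increase $c$, after moving it away from the poles and switching crossings. By \cite{dGS}, we can assume that the curve has the least number of crossings in its homotopy class in $\Sigma$.

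If this class is trivial, the curve is isotopic to a small circle, which is a scalar. Otherwise the class is $k\gamma$ with $\gamma$ primitive and $k\geq1$. The closure of $T_1\cdots T_{k-1}$ shows that there are at most $k-1$ crossings. Smooth all of them according to the orientation. We obtain disjoint circles of total class $k\gamma$, so at least $k$ of them have class $\gamma$. The graph with the circles as vertices and the crossings as edges is connected. Hence there are exactly $k$ circles and the graph is a tree. The circles cut $\Sigma$ into $k$ annuli. One of these contains no crossing, and each of the others contains one crossing, which joins its two sides. The diagram is therefore isotopic in $\Sigma$ to a geodesic braid, and Lemma \ref{lm:braids} applies.

For diagrams with more than two ends, we use induction on the number of ends, and then on the number of crossings. By (P2) we may reorder the ends on each pole, and we may again switch crossings. In this way the diagram becomes the product of its components, each of which has at most two ends.
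\end{proof}

\begin{rmk}\label{rmk:closed}
If we omit the poles, Lemma \ref{lm:braids} and the argument for closed curves show that $\tau$ is also the identity on the HOMFLY skein algebra of the unmarked torus. Compare \cite{MS}.
\end{rmk}

We now return to representations. We identify the annulus with $\RR/\ZZ\times[0,\frac12]$, preserving the orientation, so that $\RR/\ZZ\times\{0\}$ is the inner circle. Rotation by $\pi$ about $(0,\frac14)$, followed by reversal of the strands, is a contravariant involution of $\sT$. We denote it again by $\tau$.

\begin{lm}\label{lm:pairing}
Let $M$ be irreducible and admissible. There are nondegenerate bilinear pairings $M(X^\tau)\times M(X)\to\CC$ such that $\langle\psi,M(A)\phi\rangle=\langle M(A^\tau)\psi,\phi\rangle$ for all morphisms $A$ of $\sT$.
\end{lm}

\begin{proof}
Define a functor by $M'(X)=M(X^\tau)^*$ and $M'(A)=M(A^\tau)^*$. We must show that $M'\cong M$. Both functors are simple by Lemma \ref{lm:burnside}. For $A\in\End_\sT(X)$, the number $\Tr M(A)$ depends only on the closure of $A$ in the skein algebra of the unmarked torus, by cyclicity of the trace. Remark \ref{rmk:closed} gives $\Tr M'(A)=\Tr M(A)$.

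Choose $X$ with $M(X)\neq0$. Then $M(X)$ and $M'(X)$ are finite dimensional simple $\End_\sT(X)$-modules with the same character, so they are isomorphic. Hence $M$ and $M'$ are both isomorphic to the unique simple quotient of the functor $\Hom_\sT(X,\,\cdot\,)\otimes_{\End_\sT(X)}M(X)$.
\end{proof}

\begin{thm}\label{thm:main}
For all irreducible admissible $GL_q(n,\CC)$-modules $M_1$ and $M_2$, we have
\[
\dim\Hom_{G_q}(\sW\otimes M_1,M_2)\leq1,\qquad
\dim\Hom_{G_q}(\sW\otimes M_1\otimes M_2,\CC)\leq1 .
\]
\end{thm}

\begin{proof}
By \eqref{eq:dual} it suffices to prove the first inequality. For a linear map $R:M_i(X)\to M_j(Y)$, let $R^\dagger:M_j(Y^\tau)\to M_i(X^\tau)$ be its transpose for the pairings of Lemma \ref{lm:pairing}. Transposition reverses products, and $M_i(A)^\dagger=M_i(A^\tau)$.

Let $\ell,\ell'$ be two nonzero morphisms. The torus is the union of the annulus $\Pi=\RR/\ZZ\times[0,\frac12]$, which contains $p$, and of $-\Pi$. A generic tangle on $\Sigma$ can be written $D=D_1\cup D_2^\tau$, where $D_1:X\to Y$ and $D_2:X^\tau\to Y^\tau$ are tangles on $\Pi$. We set
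\[
\Theta(D)=\Tr_{M_1(X)}\big(\ell'(D_2)^\dagger\,\ell(D_1)\big).
\]
Moving an annular tangle across one of the two cutting circles replaces the pair $(AD_1,D_2)$ by $(D_1,A^\tau D_2)$, or the pair $(D_1B,D_2)$ by $(D_1,D_2B^\tau)$. This does not change $\Theta$, by Proposition \ref{prop:pants}(1) and cyclicity of the trace. Any isotopy is a composition of such moves and of isotopies inside the two halves, and each defining relation of $\sS$ can be placed inside one half. By Proposition \ref{prop:pants}(2), $\Theta$ defines a linear form on $\sS$, the coefficients being evaluated at $t=t_0$.

We have $D^\tau=D_2\cup D_1^\tau$. Proposition \ref{prop:tau} therefore gives
\[
\Tr\big(\ell'(D_2)^\dagger\ell(D_1)\big)=\Tr\big(\ell'(D_1)^\dagger\ell(D_2)\big),
\]
and this extends to linear combinations $D_1,D_2$. Suppose that $\ell(D_1)=0$. By Proposition \ref{prop:pants}(3), $\ell(D_2)$ can be any linear map from $M_1(X^\tau)$ to $M_2(Y^\tau)$. It follows that $\ell'(D_1)=0$.

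Choose $X,Y$ such that the finite dimensional space $\Hom(M_1(X),M_2(Y))$ is nonzero. We have just shown that it has an endomorphism $\Phi$ with $\ell'(D_1)=\Phi(\ell(D_1))$ for all $D_1:X\to Y$. If $c$ is an eigenvalue of $\Phi$, the maps $(\ell'-c\ell)(D_1)$ do not span this space. By Proposition \ref{prop:pants}(3) again, $\ell'=c\ell$.
\end{proof}

\begin{rmk}
The projection of $\sW$ to $\Hom(F_0,F_0)$ is a nonzero morphism to the trivial module. So the first bound is attained whenever $M_1=M_2$.
\end{rmk}

\section{Restriction to the parabolic subgroup}

\subsection{Preliminaries}

Let $L_q=U(1)\times U_q(n-1)$ be the block diagonal subgroup of $K_q$, with restriction map $\pi:\sA(K_q)\to\sA(L_q)$. The parabolic subgroup of type $(1,n-1)$ is the closed quantum subgroup $P_q=L_q\bowtie\widehat K_q$ of $G_q$. For $SL_q(n,\CC)$ one replaces $L_q$ by $L_q\cap SU_q(n)$; for $n=2$ this gives the Borel subgroup of \cite{VY,Riv}. Restricting a representation to $P_q$ means keeping the action of $\sA(K_q)$ and restricting the representation of $K_q$ to $L_q$.

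For $k\in\ZZ$ and $s\in\CC^\times$, let $\CC_{k,s}$ be the character of $P_q$ with coaction $\pi(u_{11})^k$ and with action $\kappa_s(u_{ij})=\delta_{ij}s^{\delta_{i1}}$. The induced module, without normalization, is
\[
I(k,s)=\{\xi\in\sA(K_q)\mid(\id\otimes\pi)\Delta(\xi)=\xi\otimes\pi(u_{11})^k\},
\]
with coaction $\Delta$ and action $f\cdot\xi=\kappa_s(f_{(2)})f_{(1)}\xi S(f_{(3)})$. The following facts are immediate from these formulas.
\begin{itemize}
\item If $N$ is a $G_q$-module and $\beta\in\Hom_{P_q}(N,\CC_{k,s})$, then $\beta^\sharp(m)=m_{(-1)}\beta(m_{(0)})$ defines a $G_q$-morphism $N\to I(k,s)$, and $\epsilon\circ\beta^\sharp=\beta$.
\item Multiplication is a $G_q$-morphism $I(k,s)\otimes I(k',s')\to I(k+k',ss')$.
\end{itemize}
As a vector space, $I(k,s)$ is the part of degree $k$ in the algebra of the quantum sphere \cite[Section 11.6]{KS}. It is spanned by the monomials
\begin{equation}\label{eq:sphere}
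u_{i_11}\cdots u_{i_{r+k}1}\,u_{j_11}^*\cdots u_{j_r1}^*,\qquad r\geq\max(0,-k).
\end{equation}

Let $h$ be the Haar state of $K_q$, which is faithful on $\sA(K_q)$, and let $\rho_i=q^{2i-n-1}$. We use the standard formulas \cite[Chapter 11]{KS}
\begin{gather*}
S(u_{ij})=u_{ji}^*,\qquad \sum_r\rho_r^{-1}u_{jr}^*u_{ir}=\delta_{ij}\rho_i^{-1},\\
h(u_{ij}f)=\rho_i\rho_j\,h(fu_{ij}),\qquad h(u_{ir}^*u_{jr})=\delta_{ij}\rho_i^{-1}/[n].
\end{gather*}

\begin{lm}\label{lm:haar}
The Haar state is a morphism from $I(0,q^{2n})$ to the character of $G_q$ with trivial coaction and with action $u_{ij}\mapsto q^2\delta_{ij}$.
\end{lm}

\begin{proof}
Colinearity is the invariance of $h$. For $\xi\in I(0,q^{2n})$ we have
\[
h(u_{ij}\cdot\xi)=\sum_rq^{2n\delta_{r1}}h(u_{ir}\xi u_{jr}^*)
=\rho_i\sum_rq^{2n\delta_{r1}}\rho_r\,h(\xi u_{jr}^*u_{ir}).
\]
Since $\xi$ is right $L_q$-invariant, we may replace $u_{jr}^*u_{ir}$ by its right average over $L_q$. By the orthogonality relations for $U_q(n-1)$, this average is the same for all $r\geq2$. Moreover $q^{2n}\rho_1=q^2\rho_1^{-1}$ and $\sum_{r\geq2}\rho_r=q^2\sum_{r\geq2}\rho_r^{-1}$. Hence
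\[
h(u_{ij}\cdot\xi)=q^2\rho_i\sum_r\rho_r^{-1}h(\xi u_{jr}^*u_{ir})=q^2\delta_{ij}h(\xi).
\]
Equivariance under $\det$, and so under its inverse, follows.
\end{proof}

\subsection{The symbol map}

\begin{prop}\label{prop:symbol}
For all $k$ and $s$ there is a nonzero morphism $\sW\to I(k,s)$. It is surjective if $s\notin q^{-|k|-2\NN}$.
\end{prop}

\begin{proof}
By \eqref{eq:T}, $e_1$ is an eigenvector of $\sA(K_q)$ in $V^+$ with character $\kappa_q$, and $e_1^*$ is an eigenfunctional on $V^-$ with character $\kappa_{q^{-1}}$. Let $r_0=\max(0,-k)$. For an integer $a\geq r_0$ and $w\in\sW_k$, let $\beta_a(w)$ be the coefficient of $e_1^{\otimes(a+k)}$ in $w(e_1^{\otimes a})$, divided by $\prod_{0\leq j<r_0}\{a-j\}$. By Proposition \ref{prop:weil}, $\beta_a$ is a $P_q$-morphism from $\sW_k$ to $\CC_{k,q^{-k-2a}}$.

On the monomial \eqref{eq:monomials}, $\beta_a$ vanishes unless all indices are $1$, and then it equals
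\begin{equation}\label{eq:factor}
q^{2am}\prod_{r_0\leq j<r}\{a-j\}.
\end{equation}
Thus $\beta_a(w)$ is a Laurent polynomial in $q^{2a}$, and the equivariance of $\beta_a$ is a family of identities between Laurent polynomials. We may therefore substitute $q^{2a}=q^{-k}s^{-1}$. This gives a $P_q$-morphism $\beta:\sW_k\to\CC_{k,s}$, which we extend by zero to $\sW$.

The coefficients of $V^*$ are nonzero multiples of the $u_{ij}^*$. So $\beta^\sharp$ sends the monomial \eqref{eq:monomials} to the monomial \eqref{eq:sphere}, multiplied by \eqref{eq:factor} and by a nonzero constant. The factor \eqref{eq:factor} is nonzero for $r=r_0$. It is nonzero for all $r$ unless $s=q^{-k-2j}$ with $j\geq r_0$, and $k+2r_0=|k|$.
\end{proof}

\subsection{Kirillov's conjecture}

\begin{prop}\label{prop:pairings}
Let $M_1,M_2$ be irreducible admissible $G_q$-modules. If $s\notin q^{2n+|k|+2\NN}$, then
\[
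\dim\Hom_{P_q}(M_1\otimes M_2,\CC_{k,s})\leq1 .
\]
In particular this holds for the trivial character $\CC_{0,1}$.
\end{prop}

\begin{proof}
Proposition \ref{prop:symbol} gives a surjective morphism $\varphi:\sW\to I(-k,q^{2n}s^{-1})$. To $\beta\in\Hom_{P_q}(M_1\otimes M_2,\CC_{k,s})$ we attach the linear form
\[
w\otimes m\mapsto h\big(\varphi(w)\beta^\sharp(m)\big),\qquad w\in\sW,\quad m\in M_1\otimes M_2 .
\]
By Lemma \ref{lm:haar}, this is a morphism from $\sW\otimes M_1\otimes M_2$ to a fixed character of $G_q$. Such morphisms span at most a line, by Theorem \ref{thm:main} applied to a twist of $M_2$.

Suppose that the form attached to $\beta$ is zero. Given $m$, choose $w$ with $\varphi(w)=\beta^\sharp(m)^*$. Since $h$ is faithful we get $\beta^\sharp(m)=0$, and so $\beta(m)=0$. Thus $\beta$ is determined by its form.
\end{proof}

\begin{thm}\label{thm:kirillov}
Every irreducible unitary representation of $GL_q(n,\CC)$, or of $SL_q(n,\CC)$, remains irreducible when restricted to the parabolic subgroup of type $(1,n-1)$.
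\end{thm}

\begin{proof}
By Remark \ref{rmk:SL}, and since the central circle acts by scalars, it suffices to treat $G_q$. Let $\sH$ be an irreducible unitary representation and $M$ its space of $K_q$-finite vectors. By Theorem \ref{thm:adm}, $M$ and $\widetilde M$ are irreducible and admissible. Each $\phi\in\widetilde M$ factors through the projection onto finitely many isotypic components, which is $K_q$-equivariant and of finite rank. So $\phi$ extends continuously to $\sH$.

Let $R$ be a bounded operator on $\sH$ which commutes with $P_q$, and set $\beta_R(\phi\otimes m)=\phi(Rm)$. This form on $\widetilde M\otimes M$ is $L_q$-invariant, because $R$ and the projections above commute with $L_q$. For $f\in\sA(K_q)$ we have
\[
\beta_R(f_{(1)}\cdot\phi\otimes f_{(2)}\cdot m)=\phi\big(S(f_{(1)})Rf_{(2)}m\big)=\epsilon(f)\,\beta_R(\phi\otimes m).
\]
Hence $\beta_R$ is $P_q$-invariant. By Proposition \ref{prop:pairings}, $\beta_R=c\beta_{\id}$ for some $c\in\CC$. Since $M$ is dense and $\widetilde M$ separates the points of $\sH$, we get $R=c\id$.
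\end{proof}

\subsection{The quantum Lorentz group}

For $n=2$ we use the classification of irreducible admissible modules \cite[Chapter 6]{VY}. Up to a twist, each of them is either an irreducible principal series module $I(k,s)$, or one of the finite dimensional modules $F_b^-\otimes(F_a^+)^*$. By Propositions \ref{prop:symbol} and \ref{prop:weil}, both kinds receive a nonzero morphism from $\sW$. Every irreducible admissible module is therefore a quotient of a twist of $\sW$.

\begin{cor}
The quantum Lorentz group $SL_q(2,\CC)$ has the following properties.
\begin{enumerate}
\item Every irreducible unitary representation is irreducible on the Borel subgroup.
\item For any three irreducible admissible modules, the spaces of morphisms $M_1\otimes M_2\to M_3$ and $M_1\otimes M_2\otimes M_3\to\CC$ have dimension at most one.
\item The tensor product of any two irreducible unitary representations is multiplicity free.
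\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is a case of Theorem \ref{thm:kirillov}. For (2), suppose that a nonzero morphism exists. The central characters then match, so by Remark \ref{rmk:SL} we can choose the degrees of the $M_i$ in such a way that all the morphisms in question are $GL_q(2,\CC)$-morphisms. We write $M_1$ as a quotient of a twist of $\sW$, absorb the twist in $M_2$, and apply Theorem \ref{thm:main}.

By Theorem \ref{thm:adm} the quantum Lorentz group is of type I, so we can decompose
\[
\sH_1\otimes\sH_2=\int^\oplus\sH_\lambda\otimes\CC^{m(\lambda)}\,d\lambda,\qquad m(\lambda)\in\NN\cup\{\infty\},
\]
over its unitary dual. Let $M_1,M_2,M_\lambda$ be the corresponding admissible modules. The subspace $M_1\otimes M_2$ is dense, and both this subspace and the convolution algebra have countable dimension. Choosing measurable representatives for a basis, we obtain for almost every $\lambda$ an equivariant map $M_1\otimes M_2\to\sH_\lambda\otimes\CC^{m(\lambda)}$ with dense image. Its components are $m(\lambda)$ linearly independent morphisms $M_1\otimes M_2\to M_\lambda$. By (2), $m(\lambda)\leq1$ almost everywhere, which proves (3).
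\end{proof}

The classical counterpart of (2) is due to Prasad \cite{Pra} for $p$-adic fields and to Loke \cite{Loke} for $\CC$.

\begin{thebibliography}{AGRS10}

\bibitem[AGRS10]{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann. Multiplicity one theorems. \emph{Ann. of Math.} 172, 2010.

\bibitem[Ara17]{Ar2} Y.~Arano. Comparison of unitary duals of Drinfeld doubles and complex semisimple Lie groups. \emph{Comm. Math. Phys.} 351, 2017.

\bibitem[Ara18]{Ar1} Y.~Arano. Unitary spherical representations of Drinfeld doubles. \emph{J. Reine Angew. Math.} 742, 2018.

\bibitem[Bar03]{Bar} E.~M. Baruch. A proof of Kirillov's conjecture. \emph{Ann. of Math.} 158, 2003.

\bibitem[BBJ18]{BBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan. Quantum character varieties and braided module categories. \emph{Selecta Math.} 24, 2018.

\bibitem[Ber84]{Ber} J.~Bernstein. $P$-invariant distributions on $GL(N)$ and the classification of unitary representations of $GL(N)$ (non-Archimedean case). In \emph{Lie group representations II}, Lecture Notes in Math. 1041, Springer, 1984.

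\bibitem[BR00]{BR} E.~Buffenoir and Ph.~Roche. Tensor product of principal unitary representations of quantum Lorentz group and Askey--Wilson polynomials. \emph{J. Math. Phys.} 41, 2000.

\bibitem[dGS97]{dGS} M.~de Graaf and A.~Schrijver. Making curves minimally crossing by Reidemeister moves. \emph{J. Combin. Theory Ser. B} 70, 1997.

\bibitem[GJ16]{GJ} S.~K. Ghosh and C.~Jones. Annular representation theory for rigid $C^*$-tensor categories. \emph{J. Funct. Anal.} 270, 2016.

\bibitem[GK75]{GK} I.~M. Gelfand and D.~Kazhdan. Representations of the group $GL(n,K)$ where $K$ is a local field. In \emph{Lie groups and their representations}, Halsted, 1975.

\bibitem[Jan26]{Jan} F.~Januszewski. Multiplicity one for Harish-Chandra modules and automatic continuity. arXiv:2612.49099.

\bibitem[Jim86]{Jim} M.~Jimbo. A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation. \emph{Lett. Math. Phys.} 11, 1986.

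\bibitem[KS97]{KS} A.~Klimyk and K.~Schm\"udgen. \emph{Quantum groups and their representations}. Springer, 1997.

\bibitem[Lok01]{Loke} H.~Y. Loke. Trilinear forms of $\mathfrak{gl}_2$. \emph{Pacific J. Math.} 197, 2001.

\bibitem[MS17]{MS} H.~Morton and P.~Samuelson. The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra. \emph{Duke Math. J.} 166, 2017.

\bibitem[Ng08]{Ng} L.~Ng. Framed knot contact homology. \emph{Duke Math. J.} 141, 2008.

\bibitem[NY18]{NY} S.~Neshveyev and M.~Yamashita. A few remarks on the tube algebra of a monoidal category. \emph{Proc. Edinb. Math. Soc.} 61, 2018.

\bibitem[Pra90]{Pra} D.~Prasad. Trilinear forms for representations of $GL(2)$ and local $\epsilon$-factors. \emph{Compositio Math.} 75, 1990.

\bibitem[PW89]{PuW} W.~Pusz and S.~L. Woronowicz. Twisted second quantization. \emph{Rep. Math. Phys.} 27, 1989.

\bibitem[PW90]{PW} P.~Podle\'s and S.~L. Woronowicz. Quantum deformation of Lorentz group. \emph{Comm. Math. Phys.} 130, 1990.

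\bibitem[Riv19]{Riv} D.~Rivet. Explicit Rieffel induction module for quantum groups. arXiv preprint, 2019.

\bibitem[RT90]{RT} N.~Reshetikhin and V.~Turaev. Ribbon graphs and their invariants derived from quantum groups. \emph{Comm. Math. Phys.} 127, 1990.

\bibitem[Sah89]{Sahi} S.~Sahi. On Kirillov's conjecture for Archimedean fields. \emph{Compositio Math.} 72, 1989.

\bibitem[Sun12]{Sun} B.~Sun. Multiplicity one theorems for Fourier--Jacobi models. \emph{Amer. J. Math.} 134, 2012.

\bibitem[SZ12]{SZ} B.~Sun and C.-B. Zhu. Multiplicity one theorems: the Archimedean case. \emph{Ann. of Math.} 175, 2012.

\bibitem[VY20]{VY} C.~Voigt and R.~Yuncken. \emph{Complex semisimple quantum groups and representation theory}. Lecture Notes in Math. 2264, Springer, 2020.

\bibitem[Wen88]{Wen} H.~Wenzl. Hecke algebras of type $A_n$ and subfactors. \emph{Invent. Math.} 92, 1988.

\end{thebibliography}

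\end{document}
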